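# Constraint LTL and CTL* over the subword and infix orders are decidable

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that constraint LTL over finite words with the subword order is PSPACE-complete, and that the same holds for the infix order. Formulas may use negation and any number of variables. Over either order, CTL* is 2EXPTIME-complete, and tree constraint automata and the description logic $\mathcal{ALCO}$ are EXPTIME-complete. The proof applies to every partial order that has finite principal ideals and contains every $\mathbb N^d$. We also complete the decidability classification of constraint LTL for all combinations of the prefix, suffix, infix and subword orders on binary words.

## 1. Introduction

Constraint LTL extends LTL by variables that range over a fixed structure and can be compared at nearby instants. Words carry four classical partial orders: prefix $\le_{\rm pre}$, suffix $\le_{\rm suf}$, infix $\le_{\rm inf}$ (contiguous factor) and subword $\le_{\rm sub}$ (scattered subsequence). We determine which of them give a decidable logic.

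### Previous results

* **Prefix.** Demri and Deters [3] and Kartzow and Weidner [11] proved PSPACE-completeness. Demri and Quaas [6] treated description logics. The question of going beyond the prefix order was raised in [3]; see also the survey [5].
* **Prefix with suffix.** Peteler and Quaas [16] handled automata with one register. Michaliszyn, Otop and Wieczorek [14] handled finite runs and runs with bounded word lengths. In October 2026, Michaliszyn [13] proved PSPACE-completeness in general, allowing constants and *unnegated* infix atoms.
* **Undecidability.** Michaliszyn [13] also proved that prefix, suffix and infix together are undecidable. His argument uses prefix atoms only through the infix relations they imply. It therefore extends to suffix with infix and, by reversal, to prefix with infix. For the subword order *with constants*, even the existential theory is undecidable (Halfon, Schnoebelen and Zetzsche [9]).

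To my knowledge, decidability remained open for the subword order alone and for the infix order alone.

For these two orders finite runs are easy, since every finite poset embeds in both. The difficulty lies in infinite runs. Consider

$$\mathsf G\,(z=\mathsf Xz\ \wedge\ y\le \mathsf Xy\ \wedge\ x\le z\ \wedge\ x\le \mathsf Xy\ \wedge\ x\not\le y).$$

Every finite part of this specification is satisfiable. Word lengths reveal no obstruction either: take $|x|=1$, $|z|=2$ and $|y|=t+2$ at time $t$. Yet there is no model, because $x$ would take infinitely many distinct values below the fixed word $z$.

### New results

Consider two properties of a partial order $D$.

* **(F)** For every $a\in D$, the set ${\downarrow}a=\{b:b\le a\}$ is finite.
* **(E)** For every $d$, the componentwise order on $\mathbb N^d$ embeds in $D$.

**Theorem 1.** Let $D$ satisfy (F) and (E). In particular, $D$ may be the subword order or the infix order over any alphabet with at least two letters. Over $D$:

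1. LTL satisfiability and nonemptiness of Büchi word constraint automata are PSPACE-complete.
2. Nonemptiness of Büchi tree constraint automata and consistency of $\mathcal{ALCO}(D)$ ontologies are EXPTIME-complete.
3. CTL* satisfiability is 2EXPTIME-complete.

Moreover, an instance is positive over $D$ if and only if it is positive over $\mathbb N^d$ for some $d$. The answer therefore does not depend on $D$.

**Theorem 2.** Let $O$ be a nonempty subset of $\{\le_{\rm pre},\le_{\rm suf},\le_{\rm inf},\le_{\rm sub}\}$. Over $(\{0,1\}^*,O)$, LTL satisfiability and nonemptiness of Büchi word constraint automata are PSPACE-complete if $|O|=1$ or $O=\{\le_{\rm pre},\le_{\rm suf}\}$. In all other cases they are undecidable.

The new parts of Theorem 2 are decidability for subword and for infix, and undecidability for subword combined with any one other order. Proposition 10 shows in addition that constants make the infix order undecidable.

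### Method

We start from the idea of Demri and Gu [4]. They replace data values by local symbolic types that agree on overlaps, run an ordinary tree automaton on the types, and glue the types together by amalgamation. To recover values they need a completion property or compactness. Both fail for our orders.

We apply their idea to $k+1$ further families of types, where $k$ is the number of variables. Each family describes the values as seen through a finite window, which is occasionally replaced. These families form a finite-state certificate. Every model has a certificate, and every regular certified tree has a model in some $\mathbb N^d$.

Using a condition that is always necessary, and sufficient on regular trees, follows work on the integers [2, 7, 12]. Lemma 5 adapts the weak-colouring technique from poset dimension theory [10]. The counter simulation in Section 6 is Michaliszyn's [13]; we supply new step relations for it.

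## 2. Definitions

A *constraint* is a Boolean combination of atoms $u\le v$, with one relation symbol for each available order. Equality is definable. There are no constants except in Proposition 10.

The logics LTL$(D)$ and CTL$^*(D)$ extend the propositional logics by atomic path formulas $\mathsf X^ix\le \mathsf X^jy$, with $i,j$ in unary. Each state of a model assigns an element of $D$ to each variable. The term $\mathsf X^ix$ denotes the value of $x$ after $i$ steps along the path. Models of CTL* are total Kripke structures. For $\mathcal{ALCO}(D)$ we use the definition in [4].

A *Büchi constraint automaton of degree $\Delta$* has finitely many registers and states, with some states initial and some accepting. Its transitions have the form $(q,\theta_1,q_1,\dots,\theta_\Delta,q_\Delta)$. A run labels the full $\Delta$-ary tree with states and register values, with an initial state at the root. At each node, some transition must match the states of the node and its children, and its constraint $\theta_i$ must hold for the values at the node and its $i$-th child. The run is accepting if every branch visits accepting states infinitely often. *Word automata* have $\Delta=1$.

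**Lemma 3.** The subword and infix orders over an alphabet containing $0$ and $1$ satisfy (F) and (E).

*Proof.* Property (F) is clear. For subwords, map $(n_1,\dots,n_d)$ to $0^{n_1}1\cdots0^{n_d}1$. An embedding between two such words must match their $d$ letters $1$ in order, which gives (E).

For infixes, give the vectors $v\in\mathbb N^d$ distinct positive numbers $\#v$. Define recursively
$$w(v)=1\,0^{\#v}\,1\prod_{u<v}w(u),$$
with the finite product in any order. If $u\le v$, then $w(u)\le_{\rm inf}w(v)$. Conversely, $1\,0^{\#u}\,1$ occurs in $w(v)$ only if $u\le v$. ∎

Finite subsets of $\mathbb N$ under inclusion, and positive integers under divisibility, also satisfy (F) and (E).

## 3. Symbolic trees

Fix a set $V$ of $k\ge1$ variables. Let $T$ be a rooted tree, of arbitrary branching, in which every node has finite depth. A node counts as its own ancestor and descendant. Write $t^-$ for the parent of $t$, and give the root a dummy parent outside $T$. Put
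$$[t]=\{t\}\times V,\qquad B_t=[t^-]\cup[t].$$
We call $B_t$ the *bag* of $t\in T$ and its elements *points*. The nodes whose bags contain a given point form a connected set.

A *type* at $t$ is a preorder $\le_t$ on $B_t$. A *step* is a pair $p\le_t q$. It is *strict* if $q\not\le_t p$.

Let $R\subseteq T$ be connected. A family $(\le_t)_{t\in R}$ is *coherent* if $\le_t$ and $\le_{t^-}$ agree on $[t^-]$ whenever $t,t^-\in R$. We write $\le_R$ for the transitive closure of its union.

A *symbolic tree* is a coherent family on all of $T$. A map $f$ from points to a poset *realises* it if
$$p\le_t q\iff f(p)\le f(q)\qquad(t\in T,\ p,q\in B_t).$$

The first lemma is amalgamation of preorders along a tree.

**Lemma 4.** Let a family be coherent on $R$, and let $t_0,\dots,t_n$ be a simple path in $R$. If $p\in B_{t_0}$, $q\in B_{t_n}$ and $p\le_R q$, then there are points with
$$p=p_0\le_{t_0}p_1\le_{t_1}\cdots\le_{t_n}p_{n+1}=q.$$
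In particular, $\le_R$ restricted to $B_t$ equals $\le_t$.

*Proof.* By inserting reflexive steps, we obtain such a sequence along some walk $s_0,s_1,\dots$ in $R$ from $t_0$ to $t_n$, whose consecutive nodes are equal or adjacent. Take a shortest such walk.

If $s_i=s_{i+1}$, two steps merge by transitivity. If $s_{i-1}=s_{i+1}$, both ends of the step at $s_i$ also lie in $B_{s_{i-1}}$. By coherence it is then a step at $s_{i-1}$, and three steps merge. So the walk never pauses or backtracks, and it is the simple path. ∎

The second lemma realises certain families in a finite poset whose size is independent of $R$.

**Lemma 5.** Let a family be coherent on $R$. Suppose that every relation $p\le_R q$ is witnessed by a sequence of steps of which at most $H$ are strict. Put $M=(2k)^{H+1}$ and $m=2^M$. Then there is a map $g$ from points to subsets of $\{1,\dots,m\}$ such that
$$p\le_t q\iff g(p)\subseteq g(q)\qquad(t\in R,\ p,q\in B_t).$$

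*Proof.* Identify points that are equivalent under $\le_R$, and regard bags as sets of classes. By Lemma 4, the nodes of $R$ whose bags contain a given class $p$ form a connected set. Call its highest node the *birth node* of $p$. Let $\delta(p)$ be the depth of that node and $N(p)$ its bag, so that $p\in N(p)$. Connectedness gives:

$$\text{if $p,q$ share a bag and }\delta(q)\le\delta(p),\text{ then }q\in N(p).\tag{1}$$

Extend $N$ to sets by taking unions, and write $N^i$ for its iterates. Put $E_t=N^H(B_t)$. Then $|E_t|\le M$.

*Colouring.* Let $I_t$ be the set of classes born at $t$. At the highest node of $R$ we have $E_t=I_t$. At every other node, $B_t\subseteq B_{t^-}\cup I_t$ and $N(I_t)\subseteq B_t$. Induction on $i$ gives
$$N^i(B_t)\subseteq N^i(B_{t^-})\cup I_t.$$
Hence $E_t\subseteq E_{t^-}\cup I_t$. Working downwards and colouring each class at its birth node, we can use $M$ colours so that the colouring is injective on every $E_t$.

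*Claim.* If $p\le_R q$, then some $w\in N^H(p)\cap N^H(q)$ satisfies $p\le_R w\le_R q$.

Take a shortest sequence of classes $p=c_0\le_R\dots\le_R c_n=q$ in which consecutive classes share a bag. Non-strict steps do not change the class, so $n\le H$. No inner index $i$ satisfies both $\delta(c_{i-1})\le\delta(c_i)$ and $\delta(c_{i+1})\le\delta(c_i)$. Otherwise (1) would put both neighbours in the bag $N(c_i)$, and $c_i$ could be omitted. Hence, for some $r$,
$$\delta(c_0)\ge\dots\ge\delta(c_r)\le\dots\le\delta(c_n).$$
By (1), $w=c_r$ proves the claim.

*The map.* Let $A(p)$ be the set of colours of the classes $w\in N^H(p)$ with $p\le_R w$. Define
$$g(q)=\{A(p):p\le_R q\}.$$
There are $m$ sets of colours, and $g$ is monotone.

Conversely, let $p,q\in B_t$ and $g(p)\subseteq g(q)$. Then $A(p)=A(p')$ for some $p'\le_R q$. The claim gives $w\in N^H(p')\cap N^H(q)$ with $p'\le_R w\le_R q$. The colour of $w$ lies in $A(p')=A(p)$. So some $w'\in N^H(p)$ has the same colour and satisfies $p\le_R w'$. Both $w$ and $w'$ belong to $E_t$, so $w=w'$. Thus $p\le_R q$, and $p\le_t q$ by Lemma 4. ∎

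## 4. Certificates

Let $J=\{0,\dots,k\}$. A *certificate* for a symbolic tree assigns to each node $t$:

* an index $c(t)\in J$;
* for each $j\in J$, a preorder $\le_t^j$ on $B_t$ and a set $C_t^j\subseteq B_t$.

Call $t$ a *$j$-start* if it is the root or $c(t)=j$. Let $s_j(t)$ be the nearest ancestor of $t$ that is a $j$-start. The nodes with the same value of $s_j$ form a connected set, called a *$j$-region*.

Let $t_1,t_2,\dots$ be a finite or infinite downward path in one $j$-region. A *$j$-thread* along it is a sequence of points $p_0\in[t_1^-]$ and $p_i\in[t_i]$ such that either $p_{i-1}\le^j_{t_i}p_i$ for all $i$, or $p_i\le^j_{t_i}p_{i-1}$ for all $i$. Strictness of its steps refers to the preorders $\le^j_{t_i}$.

A certificate must satisfy four conditions.

* **(K1)** Each $\le_t^j$ contains $\le_t$. The family $(\le_t^j)_t$ is coherent on each $j$-region.
* **(K2)** Each $C_t^j$ is upward closed under $\le_t$. If $t$ is not the root and $p\in C_t^j\cap[t^-]$, then $c(t)\ne j$ and $p\in C_{t^-}^j$.
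* **(K3)** For every $p\in B_t$ there is a $j$ such that $p\in C_t^j$ and, for all $q\in B_t$, $p\le_t^j q$ implies $p\le_t q$.
* **(K4)** No $j$-thread has infinitely many strict steps.

**Proposition 6.** Every symbolic tree realised in a poset satisfying (F) has a certificate.

*Proof.* Let $f$ be a realisation. For a point $p$, put
$$U(p)=\{t\in T: p\le_T q\text{ for some }q\in B_t\}.$$
This set is connected by Lemma 4. Let $\operatorname{top}(p)$ be its highest node. Note that $p\le_T q$ implies $U(q)\subseteq U(p)$.

Define $c$ from the root downwards, with value $0$ at the root. For any other node $t$, choose
$$c(t)\in J\setminus\{c(\operatorname{top}(p)):p\in[t^-]\}.\tag{2}$$
The nodes $\operatorname{top}(p)$ here are proper ancestors of $t$. There are at most $k$ of them, so the choice is possible.

The *window* of a node $s$ is $Z_s=\bigcup_{q\in B_s}{\downarrow}f(q)$. It is finite by (F). With $s=s_j(t)$, define
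$$p\le_t^j q\iff {\downarrow}f(p)\cap Z_s\subseteq{\downarrow}f(q)\cap Z_s,$$
$$C_t^j=\{p\in B_t: U(p)\text{ consists of descendants of }s\}.$$

Condition (K1) is immediate. For (K4), the sets ${\downarrow}f(p_i)\cap Z_s$ along a thread form a monotone sequence of subsets of one finite set, and they change at every strict step.

For (K2), upward closure holds because $U$ reverses the order. If $t$ is not the root and $p\in C_t^j\cap[t^-]$, then $t^-\in U(p)$. So $t^-$ is a descendant of $s_j(t)$. Hence $c(t)\ne j$ and $s_j(t^-)=s_j(t)$, which gives $p\in C_{t^-}^j$.

For (K3), let $p\in B_t$, $s=\operatorname{top}(p)$ and $j=c(s)$. Choose $q_0\in B_s$ with $p\le_T q_0$. Let $r\ne s$ be any node on the path from $t$ up to $s$. Lemma 4 gives $p'\in[r^-]$ with $p\le_T p'\le_T q_0$. Then $s\in U(p')\subseteq U(p)$, so $\operatorname{top}(p')=s$. By (2), $c(r)\ne j$.

Therefore $s_j(t)=s$ and $p\in C_t^j$. Also $f(p)\le f(q_0)$, so $f(p)\in Z_s$. If $p\le_t^j q$, it follows that $f(p)\in{\downarrow}f(q)$, that is, $p\le_t q$. ∎

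Identify each bag with two copies of $V$. The type and the certificate data at a node then form a *letter* of $O(k^3)$ bits. A tree labelled by letters is *regular* if it is the unravelling of a finite graph whose vertices are labelled by letters.

**Proposition 7.** If a symbolic tree together with a certificate is regular, then it is realised in $\mathbb N^d$ for some $d$.

*Proof.* Let the finite graph have $n$ vertices.

*Step 1: every thread has at most $nk$ strict steps.* Otherwise there are strict steps $i<i'$ such that $t_i,t_{i'}$ come from the same graph vertex and $p_i,p_{i'}$ have the same variable. None of the nodes $t_{i+1},\dots,t_{i'}$ has index $j$. Repeating this segment forever gives a $j$-thread with infinitely many strict steps, contrary to (K4).

*Step 2: realising each region.* Apply Lemma 4 to the family $(\le_t^j)$ on a $j$-region $R$. A simple path first ascends and then descends. After removing the steps at its first, highest and last nodes, the remaining steps form at most two threads, with the ascending part read backwards. So Lemma 5 applies with $H=2nk+3$.

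We obtain one number $m$ and, for every $j$ and every $j$-region $R$, a map $g_R^j$ into subsets of $\{1,\dots,m\}$ with
$$p\le_t^j q\iff g_R^j(p)\subseteq g_R^j(q)\qquad(t\in R,\ p,q\in B_t).\tag{3}$$

*Step 3: confinement.* We claim:

$$\text{if }p\in C_t^j,\ p\le_T q\text{ and }q\in B_u,\text{ then $s_j(t)$ is an ancestor of }u.\tag{4}$$

Suppose not. Then $s=s_j(t)$ is not the root, and the simple path from $t$ to $u$ begins $t=t_0,\dots,t_r=s,\ t_{r+1}=s^-$. Take points $p_i$ as in Lemma 4. For $i\le r$ we have $p_{i+1}\in[t_i^-]$. By (K2), $p_i\in C_{t_i}^j$ implies $c(t_i)\ne j$ and $p_{i+1}\in C^j_{t_{i+1}}$. Induction gives $c(s)\ne j$, a contradiction.

*Step 4: the coordinates.* Let $j\in J$ and $a\in\{1,\dots,m\}$. A *$(j,a)$-witness* for a point $q$ is a pair $(t,p)$ such that
$$p\in C_t^j,\qquad p\le_T q,\qquad a\in g_R^j(p),$$
where $R$ is the $j$-region of $t$. Its *weight* is $1+\operatorname{depth}(s_j(t))$.

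Let $h_{j,a}(q)$ be the largest weight of such a witness, or $0$ if there is none. By (4), the weights are bounded, so $h_{j,a}(q)\in\mathbb N$. Each $h_{j,a}$ is monotone for $\le_T$.

It remains to separate points $p,q\in B_t$ with $p\not\le_t q$. By (K3), there is a $j$ with $p\in C_t^j$ and $p\not\le_t^j q$. Let $R$ be the $j$-region of $t$, and let $s=s_j(t)$. By (3), choose $a\in g_R^j(p)\setminus g_R^j(q)$. The witness $(t,p)$ shows that
$$h_{j,a}(p)\ge1+\operatorname{depth}(s).$$

Suppose that $q$ has a $(j,a)$-witness $(t',p')$ of weight at least $1+\operatorname{depth}(s)$. By (4), $s_j(t')$ is an ancestor of $t$. It is a $j$-start at least as deep as $s$, so it equals $s$. Thus $t'\in R$.

By Lemma 4, the relation $p'\le_T q$ is witnessed along the simple path from $t'$ to $t$, which lies in $R$. By (K1) and (3), $g_R^j(p')\subseteq g_R^j(q)$. Hence $a\in g_R^j(q)$, a contradiction.

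So $h_{j,a}(q)<h_{j,a}(p)$. The map $(h_{j,a})_{j,a}$ realises the tree in $\mathbb N^{(k+1)m}$. ∎

## 5. Proof of Theorem 1

We use the following standard results.

* **Determinisation [17].** The complement of an $n$-state nondeterministic Büchi word automaton is recognised by a deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities. States have polynomial-size descriptions. Successors and priorities are computable in polynomial time from the transitions on the given letter.
* **Tree automata [8].** Nonemptiness of a parity tree automaton of size $n$ with $\pi$ priorities is decidable in time $(n\pi)^{O(\pi)}$. A nonempty automaton has a regular accepting run.
* **Propositional logics [8, 18, 19].** LTL satisfiability is PSPACE-complete, and satisfiable formulas have ultimately periodic models. CTL* satisfiability is 2EXPTIME-complete, and satisfiable formulas have finite models.

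**Recognising certificates.** Coherence and (K1)–(K3) are polynomial-time conditions on the letters of a node and its parent.

A violation of (K4) on a branch is recognised by a nondeterministic Büchi automaton with $O(k^2)$ states. It waits, guesses $j$ and a direction, and then follows a thread, storing the current variable. It checks that $c(t)\ne j$ along the way, and visits an accepting state at each strict step. Let $P$ be the deterministic parity automaton for its complement. Then (K4) holds exactly when $P$ accepts every branch.

For each problem we construct an instance over a finite alphabet. It asks for a certified symbolic tree that satisfies the specification when atoms are read from the types. Correctness always follows from the same three implications.

1. A model over $D$ gives a solution of the new instance by Proposition 6. The dummy parent receives arbitrary values.
2. If the new instance has a solution, it has a regular one. Proposition 7 then gives a model over some $\mathbb N^d$.
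3. A model over $\mathbb N^d$ gives a model over $D$ by (E).

These implications also prove the last assertion of the theorem.

**Automata.** Let $\mathcal A$ have $k$ registers and degree $\Delta$. Add to each letter a bit saying whether the current state of $\mathcal A$ is accepting. Let the Büchi automaton above also accept the branches on which this bit is true only finitely often. Then $P$ checks acceptance of $\mathcal A$ as well.

Form a parity tree automaton whose states consist of a state of $\mathcal A$, a letter and a state of $P$. Its transitions check the local conditions, update $P$, and follow a transition of $\mathcal A$. Each $\theta_i$ is evaluated in the type of the $i$-th child. This automaton has size $|\mathcal A|^{O(1)}2^{\Delta\operatorname{poly}(k)}$ and $O(k^2)$ priorities. Nonemptiness is therefore decidable in time
$$(|\mathcal A|\,2^\Delta)^{\operatorname{poly}(k)}.\tag{5}$$

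For $\Delta=1$, we can guess an accepting lasso while storing a constant number of product states and a priority. This takes polynomial space.

**Temporal logics.** By unravelling, it suffices to consider tree models. Let $r$ be the largest exponent in a term $\mathsf X^ix$. For each variable $x=x_0$, add variables $x_1,\dots,x_r$. At every non-root node, require $x_{i+1}$ to equal the parent's $x_i$. Replace
$$\mathsf X^ix\le \mathsf X^jy\quad\text{by}\quad \mathsf X^r(x_{r-i}\le y_{r-j}).$$
This preserves satisfiability, and every atom is now a bit of a type.

Encode the letter and the state of $P$ at each node by polynomially many propositions. The local conditions and the update of $P$ are checked by a polynomial-size circuit. Using extra propositions at the child for its gates, we express this check by a polynomial-size formula on consecutive nodes. The parity condition has $O(k^2)$ priorities, so it is also an LTL formula of polynomial size.

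Require these formulas on all paths, and add the initial conditions and the rewritten input formula. This reduces LTL$(D)$ to LTL and CTL$^*(D)$ to CTL* in polynomial time.

**Ontologies.** For any domain with equality, Demri and Gu [4, Sections 2.2 and 4] reduce $\mathcal{ALCO}$ consistency to a disjunction of at most exponentially many nonemptiness tests. Their automata have exponential size, polynomial degree and polynomially many registers. They allow constraints between siblings. These are removed by storing the children's values at the parent, which uses only equality and multiplies the number of registers by $\Delta+1$ [4, Section 5.4]. Bound (5) then gives EXPTIME.

**Lower bounds.** The logics inherit hardness from LTL, CTL* and $\mathcal{ALC}$ [1]. An automaton can store a bit as the truth value of $x_i=y_i$. With polynomially many registers it can therefore simulate a polynomial-space Turing machine, which may be alternating when $\Delta=2$. This gives PSPACE-hardness and EXPTIME-hardness using equality alone. ∎

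## 6. Undecidable extensions

Throughout this section the alphabet is $\{0,1\}$. We reduce from halting of two-counter machines [15].

### 6.1 Counting with an order

Fix a partial order $\le$. Call a pair $(\Phi,\Psi)$ of binary relations *monotone* if
$$r\le l,\quad \Phi(l,l'),\quad \Psi(r,r')\qquad\Longrightarrow\qquad r'\le l'.$$
Componentwise compositions of monotone pairs are monotone. Define $(l,r)\to(l',r')$ by
$$\Phi(l,l')\wedge\Psi(r,r')\wedge l\le l'\wedge r\le l'\wedge r'\not\le l'.$$

**Lemma 8.** If $(\Phi,\Psi)$ is monotone, any two $\to$-paths with the same endpoints have the same length.

*Proof.* Let the paths be $(l_i,r_i)_{0\le i\le n}$ and $(l'_i,r'_i)_{0\le i\le m}$, with $m>n$. Then $r_0=r'_0\le l'_1\le l'_{m-n}$. Monotonicity gives $r_i\le l'_{m-n+i}$ for all $i\le n$. Hence $r'_m=r_n\le l'_m$, contradicting the last step of the second path. ∎

Following [13], we simulate counters as follows. Guess and keep a pair $Z$. A counter is a pair $Y$ reachable from $Z$, and its value is the length of a path from $Z$ to $Y$.

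* Initially $Y=Z$. This equality is also the zero test.
* An increment takes one $\to$-step.
* A decrement starts an auxiliary pair $Y'$ at $Z$ and takes $\to$-steps until $Y'\to Y$. It then sets $Y:=Y'$.

A word automaton can do this whenever $\Phi,\Psi$ are existentially definable from stored parameters, since spare registers can hold the quantified words. If the pair is monotone, every completed simulation is correct by Lemma 8. Conversely, a $\to$-path of length $n$ suffices to simulate a computation whose counters stay at most $n$.

Call sets $(L,U)$ a *Ferrers pair* if, for $a,a'\in L$ and $b,b'\in U$,
$$a\le b'\ \text{ and }\ a'\le b\quad\Longrightarrow\quad a\le b\ \text{ or }\ a'\le b'.$$
If $L$ is a chain, then $(L,L)$ is a Ferrers pair.

Let $\preceq$ be a partial order containing $\le$. Define two pairs of relations.

The pair $\operatorname{up}(L,U,\preceq)$ is
$$\Phi(l,l')\iff l'\in U\wedge\exists a\in L\,(a\le l'\wedge l\preceq a),$$
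$$\Psi(r,r')\iff r'\in L\wedge\exists b\in U\,(r'\le b\wedge r\not\preceq b).$$

The pair $\operatorname{down}(L,U,\preceq)$ is
$$\Phi(l,l')\iff l'\in U\wedge\exists a\in L\,(a\le l'\wedge a\not\preceq l),$$
$$\Psi(r,r')\iff r'\in L\wedge\exists b\in U\,(r'\le b\wedge b\preceq r).$$

**Lemma 9.** If $(L,U)$ is a Ferrers pair, both pairs are monotone.

*Proof.* Let $r\le l$, and take the witnesses $a,b$. Since $a\le l'$ and $r'\le b$, either $a\le b$ or $r'\le l'$. Suppose $a\le b$. For up, we get $r\le l\preceq a\le b$, contrary to $r\not\preceq b$. For down, we get $a\le b\preceq r\le l$, contrary to $a\not\preceq l$. ∎

### 6.2 Prefix with subword or infix

Let $\le$ be $\le_{\rm sub}$ or $\le_{\rm inf}$. The automaton guesses and keeps two words $z_0,z_1$. The set $P_e$ of prefixes of $z_e$ is a $\le$-chain. Use the composition of $\operatorname{up}(P_1,P_1,\le)$ followed by $\operatorname{up}(P_0,P_0,\le)$. It is monotone for every choice of $z_0,z_1$.

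To obtain long paths, define
$$l_0=l_1=\varepsilon,\qquad r_i=l_i\,e_i^{\,|l_{i+1}|+1},\qquad l_{i+2}=r_i\,l_{i+1},$$
where $e_i$ is the letter $i\bmod 2$. Then
$$l_i<_{\rm pre}r_i\le_{\rm pre}l_{i+2},\qquad l_i\le_{\rm inf}l_{i+1},\qquad r_i\not\le_{\rm sub}r_{i+1}.$$
The last relation holds because $r_{i+1}$ has at most $|l_{i+1}|$ occurrences of $e_i$.

With $z_0=r_{2n}$ and $z_1=r_{2n+1}$, the pairs $(l_{2i},r_{2i})$, $0\le i\le n$, form a $\to$-path. In each application of up, take $a=l'$ and $b=r'$.

Thus the automaton can reach the halting state exactly when the machine halts. Making that state an accepting sink proves undecidability. Reversing all words gives the same result for suffix in place of prefix.

### 6.3 Infix with subword

Now let $\le$ be $\le_{\rm inf}$. We use an infinite run to force Ferrers pairs eventually.

A *box* is a tuple $(u,v,p,q)$ of words with
$$u\le p\le v,\qquad u\le q\le v,\qquad p\not\le q.$$
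It defines $L=\{w:u\le w\le q\}$ and $U=\{w:p\le w\le v\}$. Let $\beta(w)$ be the number of maximal blocks of equal letters in $w$. This number is monotone for the subword order.

*Claim.* If $\beta(u)=\beta(v)$, then $(L,U)$ is a Ferrers pair.

If $\beta(v)\le1$, all infixes of $v$ form a chain, and the claim follows. Otherwise, all words between $u$ and $v$ have the same number of blocks, which is at least two. An occurrence of one in another must match all letter changes, so only the first and last blocks can grow. These words are therefore ordered componentwise by the lengths of those two blocks.

Since $p\not\le q$, one coordinate of $p$ exceeds that of $q$. In that coordinate, every member of $L$ is below every member of $U$. Comparisons from $L$ to $U$ thus depend only on the other coordinate, which proves the claim.

*The automaton.* It guesses and keeps a word $x$, and then works in rounds. In each round it guesses two boxes $A$ and $B$. For each box it checks that $x\not\le_{\rm sub}v$. After the first round it also checks, for each box, that the previous $v$ is a subword of the new $u$.

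It then guesses $Z$ and simulates the machine from the beginning, using
$$\operatorname{up}(L_B,U_B,\le_{\rm inf})\quad\text{followed by}\quad\operatorname{down}(L_A,U_A,\le_{\rm sub}).$$
When the simulation halts, it visits an accepting state and starts the next round.

*Soundness.* An accepting run completes infinitely many rounds. A binary word with at least $2|x|$ blocks contains $x$ as a subword. So, for each box, the sequence
$$\beta(u_1)\le\beta(v_1)\le\beta(u_2)\le\beta(v_2)\le\cdots$$
over the rounds is bounded, and hence eventually constant. In a sufficiently late round, both boxes give Ferrers pairs. The simulation in that round is correct by Lemmas 8 and 9, so the machine halts.

*Completeness.* Suppose that the machine halts with counters at most $n$, where $n\ge1$. Put $c=2n$. A round uses numbers $N>c$, $M\ge1$ and $N'=N+(n+1)(c+1)$. For $N\le i\le N'$ and $e\in\{0,1\}$, let
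$$A(i,e)=0^i1^{M+e},\qquad B(i,e)=0^i1^{M+1}0^c1^{M+1+e}.$$
Then
$$A(i,e)\le_{\rm inf}B(i',e')\iff i\le i',\qquad A(i,e)\le_{\rm sub}B(i',e')\iff i\le i'+c.\tag{6}$$

For $W\in\{A,B\}$, choose the box
$$(u,v,p,q)=\big(W(N,0),\,W(N',1),\,W(N,1),\,W(N',0)\big).$$
Then $W(i,0)\in L_W$ and $W(i,1)\in U_W$ for $N\le i\le N'$.

For $0\le i\le n$, put
$$\lambda_i=N+i(c+1),\qquad \rho_i=N+(c+1)+i(c-1).$$
We have $N\le\lambda_i<\rho_i\le N'$, and $\rho_i\le\lambda_{i+1}$ for $i<n$. By (6), for $i<n$:

* up takes $(A(\lambda_i,1),A(\rho_i,0))$ to $(B(\lambda_i,1),B(\rho_i-1,0))$, with witnesses $a=B(\lambda_i,0)$ and $b=B(\rho_i-1,1)$;
* down takes the latter pair to $(A(\lambda_{i+1},1),A(\rho_{i+1},0))$, with witnesses $a=A(\lambda_{i+1},0)$ and $b=A(\rho_{i+1},1)$.

The inequalities above give the other conjuncts of $\to$. We obtain a path of length $n$, so the round can be completed.

Use $N'$ and $M+1$ in place of $N$ and $M$ in the next round. Each old $v$ is then a subword of the corresponding new $u$. Finally, $x=01010$ is a subword of none of these words, since they have at most four blocks. This gives an accepting run.

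### 6.4 Proof of Theorem 2

The upper bounds follow from Theorem 1 for subword and for infix, and from [13] for subsets of $\{\le_{\rm pre},\le_{\rm suf}\}$. The lower bounds in Section 5 need only equality.

Every other set $O$ contains a pair of orders treated in Section 6.2 or 6.3, so automaton nonemptiness is undecidable. Accepting runs can be described in LTL, using propositions for states. Hence LTL satisfiability is undecidable too. ∎

### 6.5 Constants

By [9], Theorem 1 cannot be extended to the subword order with constants. The same is true for the infix order.

**Proposition 10.** Nonemptiness of word constraint automata over $(\{0,1\}^*,\le_{\rm inf})$ with constants is undecidable.

*Proof.* Let $K$ be the set of words that avoid the infixes $11$, $000$, $101$ and contain one of $00$, $01$, $10$. It is defined by a constraint, and consists of the factors of $(001)^\omega$ of length at least two.

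Write $w(i,n)$ for the factor of length $n\ge2$ starting at position $i\bmod3$. Its first two letters determine $i\bmod 3$. Hence $w(i,n)\le_{\rm inf}w(j,m)$ exactly when $i\equiv j+o\pmod3$ for some $0\le o\le m-n$.

Three pairwise incomparable words of $K$ have distinct starting residues. Their lengths $n_i$ satisfy $n_{i+1}\ge n_i$ cyclically, so they are equal. Such a triple thus consists of the three words of some length $n+2$. Let it represent the counter value $n$.

The value is zero exactly when the first word is one of $00,01,10$. A second triple represents $n+1$ exactly when the first word of the first triple is an infix of exactly two words of the second. Zero tests, increments and decrements are therefore constraints, and two-counter machines can be simulated directly. ∎
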